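# Sparsifiers for Stochastic $k$-Matroid Intersection Beyond the Integrality Gap

Claude

*Autonomous unpublished manuscript*

## Abstract

In a stochastic packing problem, each element is active independently with probability $p$. A sparsifier must choose in advance a small set whose active elements contain a good solution. Dughmi, Kalayci and Patel conjectured that additive optimization over the intersection of $k$ matroids has a $\frac{1-\epsilon}{k-1}$-approximate sparsifier of degree $\mathrm{poly}(1/p)$.

We prove the conjecture for all $k\ge 40$ and show that it underestimates the answer. For arbitrary matroids there is a sparsifier of degree $O_k(1/p)$ with ratio $\frac{2-o(1)}{k}$, even for monotone submodular objectives. This exceeds what can be certified against the natural linear program. The proof rests on an exchange property of random common independent sets, which lets independent samples carry out multi-element swaps.

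We also give a polynomial-time greedy sparsifier with ratio $\frac{1-\epsilon}{k+1}$ for additive optimization over any $k$-extendible system. Finally, we show that no size-independent degree beats $\frac1k$ for $k$-extendible systems, or $\frac 8k$ for matroid $k$-parity. Whether the intersection of $k$ arbitrary matroids admits a ratio independent of $k$ remains open.

## 1 Introduction

Stochastic matching with few queries is now well understood. Work beginning with Blum et al. [2] led to $(1-\epsilon)$-approximations of size-independent degree [4, 5], and recently to degree $\mathrm{poly}(1/\epsilon)/p$ for unweighted graphs [1]. Dughmi, Kalayci and Patel [7] asked how far this phenomenon extends among packing problems. They gave a general sparsifier based on contention resolution, and a $(1-\epsilon)$-approximate sparsifier for a single matroid.

The intersection of $k$ matroids has been harder, because several good solutions need not combine into one. For additive objectives, [7] obtains the ratio $\frac{1-\epsilon}{k+1/(k+1)}$ and conjectures $\frac{1-\epsilon}{k-1}$. The conjectured value is a natural barrier. When $k-1$ is a prime power, the standard linear program has integrality gap at least $k-1$ [10], so no guarantee relative to that program can be better.

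This paper passes the barrier. We also determine the order of the best ratio for two wider families of constraints.

### Results and Techniques

Our main sparsifier is simple. If $q_e$ is the probability that $e$ belongs to the stochastic optimum, it queries $e$ with probability $\min\{1,Kq_e/p\}$, where $K$ depends only on $k$.

**Theorem 1.1.** *For every $k\ge2$ there is $K=k^{O(k^4)}$ such that stochastic packing over the intersection of $k$ matroids has a sparsifier of degree $K/p$ with approximation ratio*
$$\frac{1}{k/2+O(\sqrt{k\log k})}\quad\text{for additive objectives,}$$
$$\frac{1}{k/2+O(k^{2/3}\log^{1/3}k)}\quad\text{for monotone submodular objectives.}$$
*For additive objectives and $k\ge40$, the ratio is at least $\frac1{k-1}$.*

With full information, ratios near $2/k$ come from local search, which trades one element of the current solution for several elements of an optimum. A sparsifier cannot copy such a trade. The $L$ incoming elements are all active with probability only $p^L$. The active elements it does see come from different optima, and these may block one another.

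We show that in a matroid intersection they cannot always do so. Suppose $C+e$ is a random common independent set of bounded size. Then, with probability bounded away from zero, $e$ is also compatible with an independent copy of $C$ (Lemma 5.1). This lets us assemble a swap one element at a time from independent samples. We use such swaps inside a threshold local search and charge every sample to the progress it makes. The charging keeps the degree independent of the rank and of the range of the objective.

The exchange property is special to matroid intersection, and our other results concern families where it fails. For $k$-extendible systems, a greedy sparsifier attains $\frac{1-\epsilon}{k+1}$ in polynomial time (Theorem 6.1), and no size-independent degree attains more than $\frac1k$ as $p\to0$ (Theorem 6.2). For matroid $k$-parity, the best ratio is $\Theta(1/k)$ (Theorem 6.3). In particular, $(1-\epsilon)$-approximate sparsifiers do not exist for matroid $k$-parity when $k\geq 8$.

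| Constraint | Objective | Previous ratio [7] | This work |
|---|---|---|---|
| $k$ matroids | additive | $\frac{1-\epsilon}{k+1/(k+1)}$ | $\frac{2-o(1)}k$ |
| $k$ matroids | submodular | $\frac{1-1/\mathrm e}{k+1}$ | $\frac{2-o(1)}k$ |
| $k$ matroids, polynomial time | additive | $\frac{1-\epsilon}{k^2-1}$ | $\frac{1-\epsilon}{k+1}$ |
| $k$-extendible | additive | – | between $\frac{1-\epsilon}{k+1}$ and $\frac1k$ |
| matroid $k$-parity | additive | – | between $\frac{1-\epsilon}{k+1}$ and $\frac8k$ |

*Table 1: All positive results have degree $O_{k,\epsilon}(1/p)$. The upper bounds hold for every size-independent degree.*

These results fall short of a full answer for matroid intersection. We do not obtain a ratio of $1-\epsilon$, or any ratio independent of $k$. We make no claim about the conjecture for $k<40$. Theorem 1.1 is information theoretic, and its constant $K$ is large.

### Additional Discussion of Related Work

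Maehara and Yamaguchi [17] gave an $\Omega(1/k)$ approximation for $k$ matroids with degree depending on the size of the instance. Near-optimal sparsifiers are known for knapsack and assignment problems [6]. Our sparsifier oversamples the generic one of [7], and the division into crucial and non-crucial elements is due to Behnezhad et al. [3].

Our analysis borrows from offline local search. Lee, Sviridenko and Vondrák [15] obtained ratio $2/k-\epsilon$ for unweighted matroid $k$-parity, and Lemma 5.2 is a counting argument of that type. Singer and Thiery [19] and Feldman and Ward [9] combined local search with a greedy order. Singer and Thiery [20] then reached $(2-o(1))/k$ for monotone submodular objectives by ordered local search. The search in Section 5 is of this kind, and we do not claim the offline scheme as new. Our contribution is to run it on an independent sample of bounded intensity. For further recent work on the offline problem, see [21].

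Lemma 5.1 is related to arguments about representative families; see [12] for kernels for matroid intersection. Theorem 6.3 combines the paving matroids of Lovász [16] and Jensen and Korte [13] with line graphs of high-girth graphs, as used in the study of fragmentability [11].

## 2 Preliminaries

### 2.1 Matroid Theory

We write $A+e$ and $A-e$ for adding and removing an element. Given matroids $\mathcal M_1,\dots,\mathcal M_k$ on $E$, a set is *feasible* if it is independent in all of them. We write $\mathrm{Span}_j$ for the span in $\mathcal M_j$, and $\mathcal M/A$ for contraction.

We use one standard exchange fact.

**Fact 2.1.** *If $I$ and $J$ are disjoint independent sets with $J\subseteq\mathrm{Span}(I)$, there is an injection $\pi:J\to I$ such that $I-\pi(b)+b$ is independent for every $b\in J$.*

Indeed, for $J'\subseteq J$, the elements of $I$ on the fundamental circuits of $J'$ span $J'$. There are thus at least $|J'|$ of them, and Hall's theorem applies.

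A downward-closed system is *$k$-extendible* [18] if the following holds. Whenever $A\subseteq B$ are feasible and $A+e$ is feasible, some $Z\subseteq B\setminus A$ with $|Z|\le k$ makes $(B\setminus Z)+e$ feasible.

In *matroid $k$-parity*, each element owns $k$ points of a single matroid, and different elements own disjoint points. A set of elements is feasible if its points are independent. Every intersection of $k$ matroids is a $k$-parity system, and every $k$-parity system is $k$-extendible.

### 2.2 Set Functions

The objective $f:2^E\to\mathbb R_+$ is monotone and submodular. Additive functions are a special case. We assume $f(\emptyset)=0$, since subtracting $f(\emptyset)$ can only lower an approximation ratio.

Write $f(B\mid A)=f(A\cup B)-f(A)$. We fix a total order on $E$, and let $A_{<t}$ denote the elements of $A$ that precede $t$.

## 3 Problem Definition

We use the model of [7]. An instance $J=\langle E,\mathcal I,f,p\rangle$ has a downward-closed family $\mathcal I$ of feasible sets, with rank $r=\max_{I\in\mathcal I}|I|$. The active set $R$ contains each element independently with probability $p$.

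A sparsifier chooses a possibly random set $Q\subseteq E$, independently of $R$. Define
$$\mathbf{OPT}(Q)=\mathbb E\,\max\{f(I):I\in\mathcal I,\ I\subseteq Q\cap R\},\qquad \mathbf{OPT}=\mathbf{OPT}(E).$$
The sparsifier is *$\alpha$-approximate* if $\mathbf{OPT}(Q)\ge\alpha\,\mathbf{OPT}$. It has *degree $d$* if $\mathbb E|Q|\le dr$. We write $X$ for an optimal feasible subset of $R$, with ties broken by a fixed rule.

### A Note on Input Representation

Theorem 1.1 uses the marginals of $X$. Its proof needs only that $X$ is a random feasible subset of $R$. The marginals of a $\beta$-approximate solution therefore give $\beta$ times the stated ratio. Theorem 6.1 needs only a feasibility oracle.

## 4 Sparsification from Oversampling

In this section we reduce Theorem 1.1 to a statement about independent samples, which we prove in Section 5.

> **Algorithm 1: Oversampling sparsifier**
> 1. Compute $q_e=\Pr[e\in X]$ for every $e\in E$.
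> 2. Put each $e$ in $Q$ independently with probability $\min\{1,Kq_e/p\}$.
> 3. Output $Q$.

The analysis has three parameters $\lambda,\epsilon,a$, with $\lambda\ge2$. For additive $f$, set $\epsilon=0$ and $a=\lambda$. For submodular $f$, take $\epsilon\in(0,\frac12]$ and $a=\lambda/\epsilon$. With $\ln_+x=\max\{0,\ln x\}$, put
$$\Gamma=\frac{\lambda}{\lambda-1}\left(\frac54+\frac{k+1+a\big(1+\ln_+(k/a)\big)}{2(1-\epsilon)}\right).$$

**Theorem 4.1.** *For every $k\geq 2$ there is $K=k^{O(k^4)}$ with the following property. Let $N$ be any random feasible set of an intersection of $k$ matroids, and let $q_e=\Pr[e\in N]$. Let $Z$ contain each $e$ independently with probability $\min\{1,Kq_e\}$. Then*
$$\mathbb E\,\max\{f(S):S\subseteq Z\text{ feasible}\}\ \ge\ \frac{\mathbb E f(N)}{\Gamma}.$$

*Proof of Theorem 1.1.* Since $\sum_eq_e\le r$, Algorithm 1 has degree $K/p$. Call $e$ *crucial* if $Kq_e\ge p$, and let $C$ be the set of crucial elements.

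All of $C$ is queried, so $\mathbf{OPT}(Q)\ge\mathbb Ef(X\cap C)$. Each $e\notin C$ lies in $Q\cap R$ independently with probability $Kq_e$. Theorem 4.1, applied to the distribution of $X\setminus C$, gives $\Gamma\cdot\mathbf{OPT}(Q)\ge\mathbb Ef(X\setminus C)$. By subadditivity,
$$\mathbf{OPT}\le(1+\Gamma)\,\mathbf{OPT}(Q).$$

For additive $f$, take $\lambda=\max\{2,\sqrt{k/\ln k}\}$. For submodular $f$, take $\lambda=1/\epsilon=\max\{2,(k/\ln k)^{1/3}\}$. These choices give the two asymptotic bounds.

Finally, for additive $f$, $\lambda=4$ and $k\geq 4$,
$$1+\Gamma=6+\tfrac23k+\tfrac83\ln(k/4).$$
This is less than $39$ at $k=40$, and its derivative is less than $1$ from there on. Hence it is at most $k-1$ for all $k\ge40$. $\square$

## 5 Optimization over the Intersection of $k$ Matroids

We now prove Theorem 4.1. We first establish two exchange lemmas. We then give a procedure that constructs a feasible subset of $Z$, and bound its value. The procedure is only a proof device, and it may use the distribution of $N$ freely.

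### 5.1 Two Exchange Lemmas

Let $n_0=k^{k(k+1)}$. By the standard bound on multicolor Ramsey numbers, every $k$-coloring of the pairs of an $n_0$-element set has a monochromatic subset of size $k+1$. Put $\rho=1/(2n_0^2)$.

**Lemma 5.1 (Exchange between independent copies).** *Let $(C,e)$ be a random pair with $e\notin C$ and $|C|<k$, such that $C+e$ is always feasible. Let $(C',e')$ be an independent copy. Call an element $y$ versatile if*
$$\Pr_{C'}\big[y\notin\mathrm{Span}_j(C')\text{ for all }j\big]\ge\rho .$$
*Then $e$ is versatile with probability at least $\rho$.*

*Proof.* Draw independent copies $(C_i,e_i)$ for $i=1,\dots,n_0$. We claim that some $l<i$ satisfy $e_l\notin\mathrm{Span}_j(C_i)$ for all $j$.

Otherwise, color each pair $l<i$ by an index $j$ with $e_l\in\mathrm{Span}_j(C_i)$. Take a monochromatic set $i_0<\dots<i_k$, of color $j$. For every $m$, the flat $\mathrm{Span}_j(C_{i_m})$ contains $e_{i_0},\dots,e_{i_{m-1}}$ but not $e_{i_m}$. Thus $e_{i_0},\dots,e_{i_{k-1}}$ are $k$ independent elements of $\mathcal M_j$. They all lie in $\mathrm{Span}_j(C_{i_k})$, whose rank is less than $k$. This contradiction proves the claim.

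A union bound over pairs now gives
$$\Pr\big[e\notin\mathrm{Span}_j(C')\text{ for all }j\big]\ge 1/n_0^2=2\rho.$$
Outcomes in which $e$ is not versatile contribute at most $\rho$ to this probability. The lemma follows. $\square$

**Lemma 5.2.** *Let $S$ and $A$ be disjoint feasible sets such that $S+t$ is infeasible for every $t\in A$. There are sets $T_s\subseteq A$, for $s\in S$, such that $|T_s|\le k$, each $(S-s)\cup T_s$ is feasible, and*
$$2|A|\le k|S|+\sum_{s\in S}|T_s|.$$

*Proof.* For each $j$, extend $S$ to a basis $S\cup A_j$ of $S\cup A$ in $\mathcal M_j$, where $A_j\subseteq A$. Let $B_j=A\setminus A_j$. In $\mathcal M_j/A_j$, both $S$ and $B_j$ are independent, and $S$ spans $B_j$. Fact 2.1 gives an injection $\pi_j:B_j\to S$ such that $(S-\pi_j(b)+b)\cup A_j$ is independent in $\mathcal M_j$ for all $b\in B_j$.

Let $T_s$ consist of the elements $t$ that lie in exactly one $B_j$ and have $\pi_j(t)=s$ for that $j$. For each $j$, at most one element of $T_s$ lies in $B_j$, and the others lie in $A_j$. Hence $|T_s|\le k$, and $(S-s)\cup T_s$ is independent in every $\mathcal M_j$.

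By hypothesis, every $t\in A$ lies in some $B_j$. Therefore
$$2|A|-\sum_s|T_s|\le\sum_j|B_j|\le k|S|.\qquad\square$$

### 5.2 Constructing a Feasible Set

Define
$$c=\Pr[\mathrm{Poisson}(1/k)\ge k]\cdot(\rho^k/k)^k,\qquad K=1+4k/c.$$
Then $c\le\frac12$ and $K=k^{O(k^4)}$.

**Sampling.** Give each element $e$ an independent unit-rate Poisson process on $[0,\infty)$, and a pointer $z_e$ that starts at $0$. To *sample with intensity $\mu\in\mathbb R_+^E$*, read the interval $(z_e,z_e+\mu_e]$ of each process and advance $z_e$ by $\mu_e$. The sample consists of one copy of $e$ for each point found in its interval.

Write $|\mu|=\sum_e\mu_e$. Conditioned on the past, the sample is distributed as $\mathrm{Poisson}(|\mu|)$ many independent draws from $\mu/|\mu|$. An element *retires* once $z_e\ge(K-1)q_e$. Elements with $q_e=0$ play no role and are ignored.

**State.** The procedure maintains a feasible set $S$ and the set $U\supseteq S$ of all elements ever inserted. When $y$ is inserted, it receives the weight $w(y)=f(y\mid U)$ and is then added to $U$. Thus $f(U)=w(U)$, and $f(S)\ge w(S)$ by submodularity. Put $\bar w(y)=w(y)/(1-\epsilon)$.

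For a threshold $\theta>0$, the *candidates* in the current state are
$$N^\theta=\{t\in N:\ t\text{ is not retired and } f(t\mid U\cup N_{<t})\ge\theta\}.$$
This is a random feasible set, disjoint from $U$. By submodularity, every $T\subseteq N^\theta$ satisfies
$$f(t\mid U\cup T_{<t})\ge\theta\qquad\text{for all }t\in T.\tag{1}$$

**Moves.** There are two kinds of move. In both definitions, probability is over a fresh draw of $N$ with the state held fixed.

* The *insertion* is *open* if, with positive probability, $N^\theta$ contains an element $t$ with $S+t$ feasible. Its *witness* $T$ consists of the first such $t$.
* For $s\in S$, let $L=L(s,\theta)=\lceil a\bar w(s)/\theta\rceil$. The *swap at $s$* is *open* if $L\le k$ and, with probability at least $1/k$, $N^\theta$ contains an $L$-element set $T$ with $(S-s)\cup T$ feasible. Its *witness* is the lexicographically first such $T$.

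When no such element or set exists, the witness is $T=\emptyset$. The *intensity* of a move is $\mu_e=\Pr[e\in T]$. It satisfies $\mu_e\le q_e$ and vanishes on retired elements.

A *replacement for $s$* is a sequence $y_1,\dots,y_m$, with underlying set $Y$, such that $(S-s)\cup Y$ is feasible and
$$f(y_i\mid U\cup\{y_1,\dots,y_{i-1}\})\ge(1-\epsilon)\theta\ \text{ for all }i,\qquad f(Y\mid U)\ge\lambda w(s).\tag{2}$$

> **Algorithm 2: Procedure for constructing $S$**
>
> Let $\Theta$ be the finite set of positive values $f(e\mid A)$, over $e\in E$ and $A\subseteq E$. Start with $S=U=\emptyset$.
>
> For each $\theta\in\Theta$ in decreasing order, run *stage $\theta$*. While some move is open, choose one and *attempt* it:
> 1. Sample with the intensity of the move.
> 2. For the insertion: if the sample is nonempty, insert one of its elements into $S$.
> 3. For the swap at $s$: if the sample contains a replacement for $s$, remove $s$ from $S$ and insert the replacement in order.
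>
> Output $S$.

**Proposition 5.3.** *Algorithm 2 stops after a bounded number of attempts. It can be coupled with $Z$ so that its output is a feasible subset of $Z$. An element $y$ inserted in stage $\theta$ has $\bar w(y)\ge\theta$. At the end, $f(S)\ge(1-1/\lambda)f(U)$.*

*Proof.* A pointer advances by at most $q_e$ at a time and never moves after retirement. So $z_e\le Kq_e$ throughout. Each attempt advances some pointer by at least the smallest positive probability of an outcome of $N$. This bounds the number of attempts.

Every inserted element $e$ has a Poisson point in $[0,Kq_e]$. The events that such a point exists are independent, with probabilities $1-\exp(-Kq_e)\le\min\{1,Kq_e\}$. This gives the coupling.

Feasibility and the bound on $\bar w(y)$ follow from the definitions, using (1) for insertions and (2) for swaps. Each swap removes at most $1/\lambda$ times the weight it inserts. Hence $f(S)\ge w(S)\ge(1-1/\lambda)w(U)$. $\square$

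The next lemma is the main step. A sample sees only scattered elements of independent witnesses, and yet it can carry out the swap.

**Lemma 5.4.** *An attempt at an open swap succeeds with probability at least $c$, conditioned on the past.*

*Proof.* Fix the state, the element $s$, and $L=L(s,\theta)\le k$. In this proof, $T$ denotes the witness conditioned on being nonempty. We have $|\mu|\ge1/k$. Each draw in the sample is distributed as a uniformly random element of an independent copy of $T$.

Call a sequence $Y=(y_1,\dots,y_m)$ *promising* if

* (i) $(S-s)\cup Y$ is feasible and the first condition in (2) holds; and
* (ii) with probability at least $\rho^m$, the set $T$ has a subset $T'$ of size $L-m$, disjoint from $Y$, with $(S-s)\cup Y\cup T'$ feasible.

The empty sequence is promising. Suppose $Y$ is promising but is not yet a replacement, so that $v:=f(Y\mid U)<\lambda w(s)$. By (i), $m\le v/((1-\epsilon)\theta)$.

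*Step 1: $m<L$, and every $T'$ as in (ii) contains an element $t$ with $f(t\mid U\cup Y)\ge(1-\epsilon)\theta$.*

Suppose first that $f$ is additive. Then $m\theta\le v<\lambda w(s)\le L\theta$, so $T'$ is nonempty. Any of its elements will do, by (1).

In the submodular case,
$$L\ \ge\ \frac{\lambda w(s)}{\epsilon(1-\epsilon)\theta}\ >\ \frac{v}{\epsilon\theta}+\frac{v}{(1-\epsilon)\theta}\ \ge\ \frac v{\epsilon\theta}+m .$$
So $|T'|>v/(\epsilon\theta)$. Moreover,
$$\sum_{t\in T'}\Big(f(t\mid U\cup T'_{<t})-f(t\mid U\cup Y\cup T'_{<t})\Big)=f(Y\mid U)-f(Y\mid U\cup T')\le v.$$
Some term of the sum is therefore less than $\epsilon\theta$. For that $t$, (1) and submodularity give
$$f(t\mid U\cup Y)\ge f(t\mid U\cup Y\cup T'_{<t})\ge(1-\epsilon)\theta .$$

*Step 2: a fresh draw extends $Y$ to a promising sequence with probability at least $\rho^{m+1}/k$.*

Condition $T$ on the event in (ii). Choose $T'$, and an element $t\in T'$ as in Step 1, by a fixed rule. Apply Lemma 5.1 to the pair $(T'-t,\,t)$ in the matroids $\mathcal M_j/((S-s)\cup Y)$. It shows that $t$ is versatile with conditional probability at least $\rho$.

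Let $y$ be a versatile value of $t$. Then $(Y,y)$ satisfies (i). Now take an independent copy of $T$. With probability at least $\rho^m\cdot\rho$, it satisfies the event in (ii), and its set $T'-t$ does not span $y$ in any of the contracted matroids. This set has size $L-m-1$, so it establishes (ii) for $(Y,y)$. Thus $(Y,y)$ is promising.

A fresh draw comes from a copy of $T$ that satisfies the event in (ii) with probability at least $\rho^m$. Its element $t$ is then versatile with probability at least $\rho$, and the draw selects $t$ with probability $1/L\ge1/k$. This proves Step 2.

By Step 1, at most $L\le k$ extensions produce a replacement. The sample has at least $k$ draws with probability at least $\Pr[\mathrm{Poisson}(1/k)\ge k]$. Given this, use the draws in order. By Step 2, all the required extensions occur with probability at least $(\rho^k/k)^k$. $\square$

Retiring elements keeps the sampling intensity bounded. We next show that it costs little. Let $\theta_e$ be the threshold of the stage in which $e$ retires, with $\theta_e=0$ if it never does.

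**Lemma 5.5.** *For the final set $U$, we have $\ \mathbb E\sum_eq_e\theta_e\le\frac14\,\mathbb Ef(U)$.*

*Proof.* Consider an attempt of intensity $\mu$ in stage $\theta$, and condition on the past.

For an insertion, $|\mu|\le1$. The expected increase in $f(U)$ is at least $\theta(1-\exp(-|\mu|))\ge\theta|\mu|/2$.

For a swap, $|\mu|\le k$. By Lemma 5.4, the expected increase is at least $c\lambda w(s)\ge c\lambda(1-\epsilon)\theta\ge c\theta$.

In both cases, $\theta|\mu|$ is at most $k/c$ times the expected increase. Summing over the boundedly many attempts,
$$\mathbb E\sum_{\text{attempts}}\theta|\mu|\le\frac kc\,\mathbb Ef(U).$$
If $e$ retires, its pointer has advanced by at least $(K-1)q_e$, entirely in stages with $\theta\ge\theta_e$. Hence
$$(K-1)\sum_eq_e\theta_e\le\sum_{\text{attempts}}\theta|\mu|.$$
The lemma follows, since $K-1=4k/c$. $\square$

### 5.3 Proof of Theorem 4.1

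Fix a run of Algorithm 2, and draw $N$ independently of it.

Consider the end of stage $\theta$, and let $S_\theta$ be the solution at that time. The insertion is not open, so Lemma 5.2 applies to $S_\theta$ and $A=N^\theta$ with probability one.

No swap is open either. If $L(s,\theta)\le k$, then $\Pr[|T_s|\ge L(s,\theta)]<1/k$, and so $\mathbb E|T_s|\le(L(s,\theta)-1)+1$. In all cases $|T_s|\le k$. Therefore, at the end of stage $\theta$,
$$\mathbb E_N|N^\theta|\le\frac12\sum_{s\in S_\theta}\Big(k+\min\{k,L(s,\theta)\}\Big).\tag{3}$$

Now let $U$ be the final set of inserted elements, and put $g(t)=f(t\mid U\cup N_{<t})$ for $t\in N$. Then
$$f(N)\le f(U\cup N)=f(U)+\int_0^\infty\big|\{t\in N:g(t)\ge x\}\big|\,dx.\tag{4}$$

Fix $x$ with $0<x\le\max\Theta$, since larger $x$ contribute nothing. Let $\theta$ be the least member of $\Theta$ that is at least $x$. If $g(t)\ge x$, then $g(t)\ge\theta$. Marginals only decrease as $U$ grows. So at the end of stage $\theta$, either $t\in N^\theta$ or $t$ is retired, and in the latter case $\theta_t\ge x$.

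Every $s\in S_\theta$ has $\bar w(s)\ge x$ by Proposition 5.3. It also has $L(s,\theta)\le a\bar w(s)/x+1$. Thus (3) gives
$$\mathbb E_N\big|\{t:g(t)\ge x\}\big|\ \le\sum_{e:\ \theta_e\ge x}q_e+\frac12\sum_{s\in U:\ \bar w(s)\ge x}\Big(k+1+\min\Big\{k,\frac{a\bar w(s)}x\Big\}\Big).$$

For every $b>0$,
$$\int_0^b\min\{k,ab/x\}\,dx\le ab\big(1+\ln_+(k/a)\big).$$
Also $\sum_{s\in U}\bar w(s)=f(U)/(1-\epsilon)$. Integrating over $x$ and substituting in (4),
$$\mathbb E_Nf(N)\le f(U)+\sum_eq_e\theta_e+\frac{k+1+a(1+\ln_+(k/a))}{2(1-\epsilon)}\,f(U).$$
Take the expectation over the run, and apply Lemma 5.5 and Proposition 5.3. We obtain $\mathbb Ef(N)\le\Gamma\cdot\mathbb Ef(S)$, where $S$ is a feasible subset of $Z$. $\square$

## 6 Additive Optimization over Wider Families

In this section we consider $k$-extendible systems and matroid $k$-parity. We first give a sparsifier that works for both, and then show that it is close to optimal.

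###  6.1 A Greedy Sparsifier

Order the elements $e_1,\dots,e_n$ by nonincreasing weight. Let $S_i$ be the random set that the greedy algorithm selects from $Q\cap R\cap\{e_1,\dots,e_i\}$, with $S_0=\emptyset$. The distribution of $S_{i-1}$ depends only on decisions about earlier elements, so the following rule is well defined.

> **Algorithm 3: Greedy sparsifier**
>
> For $i=1,\dots,n$, put $e_i$ in $Q$ if $\Pr_R[S_{i-1}+e_i\text{ is feasible}]\ge\epsilon$.

**Theorem 6.1.** *For additive optimization over a $k$-extendible system, Algorithm 3 is a $\frac{1-\epsilon}{k+1}$-approximate sparsifier of degree $\frac1{\epsilon p}$. A randomized polynomial-time version has the same ratio and degree $O(\frac1{\epsilon p})$.*

*Proof.* The activity of $e_i$ is independent of $S_{i-1}$. So each $e_i\in Q$ lies in $S_n$ with probability at least $\epsilon p$, and $\epsilon p|Q|\le r$.

Let $N$ be distributed as $X\setminus Q$, independently of $R$. Let $B$ be the set of $e_i\in N$ for which $S_{i-1}+e_i$ is infeasible. By the rule defining $Q$,
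$$\mathbb Ef(B)\ge(1-\epsilon)\,\mathbb Ef(N).$$

Fix $i$, and let $B_i=B\cap\{e_1,\dots,e_i\}$. Start from $B_i$ and insert the elements of $S_i$ one at a time. By $k$-extendibility, each insertion requires deleting at most $k$ elements of $B_i$. No element of $B_i$ survives, because none can be added to $S_i$. Hence $|B_i|\le k|S_i|$ for every $i$, and so $f(B)\le kf(S_n)$. Therefore
$$\mathbf{OPT}=\mathbb Ef(X\cap Q)+\mathbb Ef(N)\le\Big(1+\frac k{1-\epsilon}\Big)\mathbf{OPT}(Q).$$

For the efficient version, estimate each probability by simulation, and include $e_i$ when the estimate is at least $\epsilon/2$. With $O(\epsilon^{-2}\log(n/\epsilon))$ simulations per element, all estimates are within $\epsilon/4$ except with probability $\epsilon/(4n)$.

When the estimates are accurate, included elements have probability at least $\epsilon/4$, and excluded ones have probability at most $3\epsilon/4$. The argument above then gives degree $4/(\epsilon p)$ and ratio $(1-3\epsilon/4)/(k+1)$. The failure event adds at most $1$ to $\mathbb E|Q|$, and costs a factor of at most $1-\epsilon/4$ in the ratio. $\square$

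### 6.2 Impossibility Results

Both results below use the objective $f(S)=|S|$ and hold regardless of running time. The first shows that Theorem 1.1 does not extend to $k$-extendible systems.

**Theorem 6.2.** *For all $k,d\ge1$, $p\in(0,1)$ and $\delta>0$, there is a $k$-extendible system on which no sparsifier of degree $d$ has ratio greater than $\frac1k+p+\delta$.*

*Proof.* As in the example in Appendix A of [7], take $m$ disjoint groups $E_1,\dots,E_m$, each of size $g$. Call $S$ feasible if, for some $i$,
$$|S\cap E_i|+k\,|S\setminus E_i|\le g .$$
This system has rank $g$.

It is also $k$-extendible. Let $A\subseteq B$ be feasible, with $A+e$ feasible. If $|B\setminus A|\le k$, delete all of $B\setminus A$. Otherwise, delete any $k$ of its elements. This lowers the left side by at least $k$, and adding $e$ raises it by at most $k$.

Suppose that every group meeting $Q$ has at most $(p+\delta/2)g$ active elements. Then every feasible subset of $Q\cap R$ has size at most $(p+\delta/2+1/k)g$. By Hoeffding's inequality and a union bound, the supposition fails with probability at most $dg\exp(-\delta^2g/2)$. This is arbitrarily small for large $g$, uniformly in $m$.

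For fixed $g$, we have $\mathbf{OPT}\ge g(1-(1-p^g)^m)$, which tends to $g$ as $m\to\infty$. Choose $g$ large, and then $m$ large. $\square$

**Theorem 6.3.** *For all $k\ge8$, $0<p\le1/k^2$, $d\ge1$ and $\delta>0$, there is a matroid $k$-parity instance on which no sparsifier of degree $d$ has ratio greater than*
$$\frac{2}{\lfloor k/4\rfloor+1}+\delta .$$

*Proof.* Let $\Delta=\lfloor k/4\rfloor+1$. Choose $\ell$ with $d\,4^{-\ell}\le\delta/2$. Let $G$ be a $\Delta$-regular graph of girth greater than $\ell$ [8], and let $g$ be its number of edges. The elements are the pairs $(h,i)$, where $h$ is an edge of $G$ and $i\in[m]$ is a *label*.

For each pair $h,h'$ of adjacent edges, we define a matroid of rank four. It has two points for each element of the form $(h,i)$ or $(h',i)$. Call a four-point set *forbidden* if it consists of the points of two elements, unless those elements are $(h,i)$ and $(h',i)$ for the same $i$. All other sets of at most four points are independent. Two forbidden sets share at most two points, so this defines a sparse paving matroid.

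Take the direct sum of these matroids. Each element owns $2(2\Delta-2)\le k$ points, and we add coloops to make this exactly $k$. A set of elements is then feasible exactly when it uses each edge at most once and adjacent used edges have the same label. The rank is $g$, and $\mathbf{OPT}\ge g(1-(1-p^g)^m)$, which tends to $g$ as $m\to\infty$.

Let $S\subseteq Q\cap R$ be feasible, and consider the connected components formed by its edges. Components with fewer than $\ell$ edges are trees. Together they have at most $|V(G)|=2g/\Delta$ edges.

An element $(h,i)$ in any other component lies in a connected set of $\ell$ edges whose elements with label $i$ are all active. Such a set is traced by a walk of length $2(\ell-1)$ from $h$ in the line graph. The line graph has degree $2\Delta-2\le k/2$, so there are at most $(k/2)^{2\ell}$ such sets. The probability that one of them is fully active is at most $(k^2p/4)^\ell\le4^{-\ell}$.

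Since $Q$ is independent of $R$, summing over the elements of $Q$ gives
$$\mathbf{OPT}(Q)\le\frac{2g}\Delta+dg\,4^{-\ell}\le\Big(\frac2\Delta+\frac\delta2\Big)g .$$
Taking $m$ large completes the proof. $\square$

Since $2/\Delta<8/k$, Theorems 6.1 and 6.3 show that the best ratio for matroid $k$-parity at size-independent degree is $\Theta(1/k)$.

The construction also shows why Lemma 5.1 needs a matroid intersection. For a uniformly random label $i$, the pair $\{(h,i),(h',i)\}$ is always feasible. But $(h,i)$ is compatible with an independent copy of $(h',i)$ with probability only $1/m$.

## 7 Open Questions

* Does the intersection of $k$ arbitrary matroids admit a $(1-\epsilon)$-approximate sparsifier of degree $O_{k,\epsilon}(1/p)$? Even a ratio of $\omega(1/k)$ would be of interest. By Theorem 6.3, a proof would have to use a property that fails for matroid $k$-parity, such as Lemma 5.1.
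* Can the ratio $(2-o(1))/k$ be attained in polynomial time, without access to the marginals of the stochastic optimum?
* Our constant $K$ comes from Ramsey's theorem. Does degree $\mathrm{poly}(k)/p$ suffice to beat $1/(k-1)$?
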